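# Affine motions of an incompressible fluid: generic scattering in every dimension and chaos in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts, Shkoller and Sideris classified the affine motions of a planar perfect fluid in vacuum, using complete integrability. We prove a scattering theorem in every dimension: almost every motion is either recurrent or becomes a linearly expanding pancake in both time directions. The recurrent motions have finite phase volume when the conserved quantities are bounded. In dimension three we construct symbolic dynamics whenever the angular momentum and the vorticity are both nonzero. This gives positive topological entropy, oscillatory motions, and diameters growing like $t^\alpha$ for every $\alpha\in[0,1]$.

## 1. Introduction

Give the $n\times n$ matrices the norm $|A|^2=\operatorname{tr}A^TA$. The geodesics of the hypersurface $\mathrm{SL}(n,\mathbb R)$ solve

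$$\ddot A=\lambda A^{-T},\qquad \lambda=\frac{\operatorname{tr}\big((A^{-1}\dot A)^2\big)}{|A^{-1}|^2}.\tag{1}$$

They are global. Each gives a solution of the free boundary incompressible Euler equations, with velocity $\dot AA^{-1}y$ and pressure $\frac12\lambda(1-|A^{-1}y|^2)$ in the ellipsoid $|A^{-1}y|\le1$ [S, RSW]. The semi-axes are the singular values $\sigma_1\ge\dots\ge\sigma_n$ of $A$. The speed $|\dot A|$ is conserved, as are the angular momentum and the Lagrangian vorticity

$$J=\dot AA^T-A\dot A^T,\qquad K=A^T\dot A-\dot A^TA.$$

We say that a geodesic *scatters forward* if

$$A(t)=tB_\infty+A_\infty+O(1/t)\quad(t\to+\infty),\qquad \operatorname{rank}B_\infty=n-1.$$

The fluid then becomes a pancake with $n-1$ linearly growing axes. Backward scattering is defined in the same way.

### Previous results

For perfect fluids, the main result of Roberts, Shkoller and Sideris [RSS, §12] settles $n=2$. In each time direction, a nonconstant geodesic either scatters or converges to a rigidly rotating disc. The second alternative occurs on a set of measure zero.

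For $n=3$, Sideris [S] proved that the diameter grows linearly if the pressure stays positive, and he found the asymptotics of swirling and shear flows. See also [HK] for the axisymmetric examples of John and Ovsyannikov.

Rosevear, Sottile and Wong [RSW] extended the unboundedness criterion and these special families to all $n$. They found bounded block-diagonal geodesics in even dimensions, and numerical indications of chaos in dimensions six and higher. Ziglin [Z] proved that there is no additional meromorphic integral when $n=3$ and $J=K=0$. For self-gravitating ellipsoids, chaos has been observed numerically [BKM].

To my knowledge, the behaviour of a generic solution of (1) was not known for any $n\ge3$, and no chaotic, oscillatory, or unbounded but sublinearly growing solution had been constructed.

### New results

Let $\mu$ be the Liouville measure on the tangent bundle of $\mathrm{SL}(n,\mathbb R)$. Let $X_M$ be the invariant set $\{|\dot A|,|J|,|K|\le M\}$. Call a point *recurrent* if its orbit returns arbitrarily close to it as $t\to+\infty$ and as $t\to-\infty$.

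**Theorem 1.** Let $n\ge2$.

1. Almost every geodesic either scatters in both time directions or is recurrent. Scattering is an open condition.
2. For every $M>0$, the recurrent points of $X_M$ have finite measure, while $\mu(X_M)=\infty$.
3. If $\lambda\ge0$ for all large $t$, then $A(t)=tB_\infty+O(1)$ and $\dot A(t)\to B_\infty$ for some matrix $B_\infty$. This applies to every geodesic with $J=0$ or $K=0$.

Thus the generic conclusion of [RSS] holds in every dimension, outside a subset of finite volume of each $X_M$. The exceptional motions, however, are very different from the planar ones. We write $f\asymp g$ when $f/g$ lies between two positive constants.

**Theorem 2.** Let $n=3$. Fix nonzero $J,K\in\mathfrak{so}(3)$, $\Lambda\ge1$ and $\varepsilon>0$. There is $R_*$ with the following property. Let $\mathcal I\subset\mathbb Z$ be a nonempty interval, finite or infinite, and let $(R_k)_{k\in\mathcal I}$ be any sequence with

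$$R_k\ge R_*,\qquad \Lambda^{-1}\le R_{k+1}/R_k\le\Lambda .$$

Then there are a unit speed geodesic with invariants $J,K$ and increasing times $(t_k)_{k\in\mathcal I}$ such that:

1. $|\sigma_1(t_k)/R_k-1|\le\varepsilon$ and $\sigma_2(t_k)=O(R_k^{-1/2})$.
2. If $k,k+1\in\mathcal I$, then $t_{k+1}-t_k\asymp R_k$. Moreover $\sigma_1\asymp R_k$ throughout $[t_k,t_{k+1}]$, and $\sigma_2\asymp R_k$ at some time in this interval.
3. If $\mathcal I$ is bounded above (below), the geodesic scatters forward (backward).
4. If $\mathcal I=\mathbb Z$ and the sequence is periodic, the geodesic can be taken periodic up to left and right rotations.

The implied constants depend only on $J,K,\Lambda,\varepsilon$.

The fluid therefore alternates between pancakes and needles, and the lengths of the needles can be prescribed.

**Corollary 3.** Let $n=3$ and $J,K\ne0$. The unit speed geodesics with invariants $J,K$ include:

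1. a compact invariant set of positive topological entropy, and infinitely many noncongruent geodesics that are periodic up to rotations;
2. for each nondecreasing $\varphi:[1,\infty)\to(0,\infty)$ with $\varphi(t)/t$ nonincreasing, a geodesic with $\sigma_1(t)\asymp\varphi(t)$ as $t\to\infty$;
3. oscillatory geodesics, with $\liminf\sigma_1<\infty$ and $\limsup\sigma_1/t>0$;
4. geodesics with $\sigma_1\asymp t$ for which $A(t)/t$ has no limit.

The past and the future can be chosen independently among scattering and the behaviours 2–4.

By Theorem 1(3), the hypothesis $J,K\neq0$ is sharp, and the behaviours 1, 3 and 4 force negative pressure at arbitrarily late times. I do not decide whether the recurrent set has measure zero for $n\ge3$, and I do not treat the magnetic case of [RSS].

**The mechanism.** Suppose the cross-section of a needle is close to the hyperbolic rotating disc of [RSS]. Its negative pressure then stops and reverses the stretching. When the cross-section leaves the disc, the needle opens into a pancake and its old long axis collapses. This produces a new needle, whose cross-section can again be steered onto the rotating disc.

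We join such episodes by a degree argument, in the spirit of covering relations [ZG]. Corollary 3 is modelled on Alekseev's results on final motions in the three-body problem [A].

## 2. Pointwise estimates

Write $A=U\operatorname{diag}(\sigma_i)V^T$ with $U,V\in\mathrm{SO}(n)$. Put $G=U^T\dot AV$, $\hat J=U^TJU$ and $\hat K=V^TKV$. Then

$$\sum_i\frac{G_{ii}}{\sigma_i}=0,\qquad \lambda|A^{-1}|^2=\sum_{i,j}\frac{G_{ij}G_{ji}}{\sigma_i\sigma_j},\tag{2}$$

$$\hat J_{ij}=\sigma_jG_{ij}-\sigma_iG_{ji},\qquad \hat K_{ij}=\sigma_iG_{ij}-\sigma_jG_{ji}.\tag{3}$$

In particular,

$$|\sigma_i-\sigma_j|\,|G_{ij}|\le|J|+|K|.\tag{4}$$

Set $r=\sigma_n/\sigma_{n-1}\le1$.

**Lemma 4.**

(a) $|\lambda|\le|\dot A|^2$.

(b) $\lambda\ge-r\,|\dot A-sA|^2$ for every real $s$.

(c) If $J=0$ or $K=0$, then $\lambda\ge0$.

(d) On $X_M\cap\{\sigma_{n-1}\ge2\}$ we have $|\ddot A|\le C_{n,M}\,\sigma_{n-1}^{-3}$.

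*Proof.* Part (a) follows from (2) and $|A^{-1}|\ge1/\sigma_n$. For (b), discard the nonnegative terms $i=j$ in (2). The other denominators are at least $\sigma_{n-1}\sigma_n$, and subtracting $sA$ from $\dot A$ does not change the off-diagonal entries of $G$. In case (c), (3) gives $G_{ij}G_{ji}\ge0$.

For (d), $|\ddot A|$ is at most $\sigma_n$ times the absolute value of the double sum in (2). The terms with $i,j<n$ are $O(\sigma_{n-1}^{-2})$. So is the term $i=j=n$, by the first identity in (2). The remaining terms are $O(\sigma_{n-1}^{-3}/\sigma_n)$ by (4). Finally, $\sigma_n\le1/\sigma_{n-1}$. ∎

**Lemma 5.** Given $M,\gamma>0$, there is $S$ such that a geodesic in $X_M$ scatters forward if, at some time $t_0$,

$$\sigma_{n-1}\big(A(t_0)+s\dot A(t_0)\big)\ge S+\gamma s\quad\text{for all }s\ge0.$$

Consequently, if $\dot A(t)$ converges to a matrix of rank $n-1$, then this geodesic and all nearby ones scatter forward.

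*Proof.* As long as $\sigma_{n-1}(A(t_0+s))\ge(S+\gamma s)/2$, Lemma 4(d) bounds the change in $\dot A$ by $C/(\gamma S^2)$. This is at most $\gamma/4$ for large $S$. Singular values are 1-Lipschitz, so the inequality persists for all $s$. Hence $\ddot A=O(t^{-3})$, and two integrations give the expansion. We have $\sigma_{n-1}(B_\infty)>0$ and $\det B_\infty=\lim t^{-n}\det A=0$.

For the last statement, let $2\gamma=\sigma_{n-1}(B_\infty)$. For large $t_0$, both $A(t_0)/t_0$ and $\dot A(t_0)$ are at distance less than $\gamma$ from $B_\infty$. This condition is open and gives the hypothesis with $S=\gamma t_0$. ∎

## 3. Proof of Theorem 1

**Step 1: a criterion for linear motion.** We use the pseudo-conformal quantity $F=|t\dot A-A|^2$, familiar from scattering theory and gas dynamics. Since $\langle\dot A,A^{-T}\rangle=0$ and $\langle A,A^{-T}\rangle=n$, Lemma 4(b) with $s=1/t$ gives

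$$\dot F=-2nt\lambda\le\frac{2nr}{t}\,F .$$

So $F$ is bounded on $[1,\infty)$ if $\lambda$ is eventually nonnegative. By Gronwall and Cauchy–Schwarz, it is also bounded if $\int_1^\infty r^2\,dt<\infty$.

Because $\frac{d}{dt}(A/t)=(t\dot A-A)/t^2$, boundedness of $F$ implies

$$A=tB_\infty+O(1),\qquad \dot A=B_\infty+O(1/t).\tag{5}$$

With Lemma 4(c), this proves part 3.

**Step 2: the Liouville measure.** Outside a null set the singular values are distinct, and $(U,\sigma,V)\mapsto A$ is a finite covering. Its Jacobian in the $U,V$ directions is a constant times $\prod_{i<j}(\sigma_i^2-\sigma_j^2)$. By (3), the same product is the Jacobian of the map from the off-diagonal entries of $G$ to $(\hat J,\hat K)$. The two factors cancel.

The hypersurface $\prod\sigma_i=1$ is a graph over $(\sigma_1,\dots,\sigma_{n-1})$ with slopes of size $\sigma_n/\sigma_i\le1$. Therefore

$$d\mu\asymp dU\,dV\,d\hat J\,d\hat K\prod_{i<n}d\sigma_i\,dG_{ii}.\tag{6}$$

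Taking all gaps $\sigma_i-\sigma_{i+1}\ge1$, with $\hat J,\hat K,G_{ii}$ small, shows that $\mu(X_M)=\infty$.

On $X_M$, (3) gives $|\hat J_{in}|,|\hat K_{in}|\le2M\min(1,\sigma_i)$. Also $r^2\le r^{5/4}$ and $r=(\sigma_1\cdots\sigma_{n-2})^{-1}\sigma_{n-1}^{-2}$. Hence

$$\int_{X_M}r^2\,d\mu\le C\left(\int_0^\infty\frac{\min(1,s)^2}{s^{5/4}}\,ds\right)^{n-2}\int_0^\infty\frac{\min(1,s)^2}{s^{5/2}}\,ds<\infty.\tag{7}$$

**Step 3: the dichotomy.** Let $\phi_t$ be the geodesic flow. Hopf's decomposition [Kr, Ch. 1] for the measure-preserving map $\phi_1$ splits $X_M$ into a conservative and a dissipative part. Almost every point of the first is recurrent. On the second, $\sum_{k\in\mathbb Z}f\circ\phi_k<\infty$ almost everywhere, for each nonnegative integrable $f$.

Take $f=\int_0^1r^2\circ\phi_t\,dt$, which is integrable by (7). By Step 1, almost every nonrecurrent geodesic satisfies (5). If $\operatorname{rank}B_\infty=n-1$, it scatters forward by Lemma 5. Otherwise it belongs, for some integer $m$, to

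$$Y_m=\{\,\sigma_{n-1}(t)\le m\text{ and }|t\dot A-A|\le m\text{ for all }t\ge1\,\}\cap X_M.$$

On $\phi_t(Y_m)$ we have $\sigma_i\le Mt+m$, $\sigma_{n-1}\le m$ and $|G_{ii}-\sigma_i/t|\le m/t$. By (6),

$$\mu(Y_m)=\mu(\phi_tY_m)\le C\,t^{n-2}\,t^{-(n-1)}\longrightarrow0.$$

So each $Y_m$ is null. Time reversal and Lemma 5 complete part 1.

**Step 4: the recurrent set.** By Birkhoff's theorem for $\sigma$-finite measures [Kr, Ch. 1], the forward time average $\overline{r^2}$ exists almost everywhere, and its integral over $X_M$ is at most that of $r^2$. Lemma 4(b) with $s=0$ gives

$$\frac{d}{dt}\langle A,\dot A\rangle=|\dot A|^2+n\lambda\ge|\dot A|^2(1-nr).$$

On a recurrent orbit, $\langle A,\dot A\rangle$ is bounded along a sequence of times tending to infinity. If the orbit is nonconstant, Cauchy–Schwarz then gives $\overline{r^2}\ge n^{-2}$. Thus the recurrent part of $X_M$ has measure at most $n^2\int_{X_M}r^2\,d\mu<\infty$. ∎

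## 4. Coordinates for a needle

From now on $n=3$ and geodesics have unit speed. We identify $J$ with the vector $(J_1,J_2,J_3)=(J_{32},J_{13},J_{21})$, and likewise $K$. The isometry $A\mapsto U^TAV$ sends these vectors to $U^TJ$ and $V^TK$. It therefore suffices to prescribe their lengths, which are fixed positive numbers throughout. Asymptotic notation refers to a large parameter $R$ and is uniform.

Suppose that on some time interval

$$x:=\sigma_1\asymp R,\qquad \sigma_2\le x/2.\tag{8}$$

Write $A=U\operatorname{diag}(x,B)V^T$, with smooth $U,V\in\mathrm{SO}(3)$ and a $2\times2$ block $B$ of determinant $1/x$. By rotating the last two columns of $U$ and $V$, we arrange that

$$U^T\dot U=\begin{pmatrix}0&-\mathbf p^T\\ \mathbf p&0\end{pmatrix},\qquad V^T\dot V=\begin{pmatrix}0&-\mathbf q^T\\ \mathbf q&0\end{pmatrix}.$$

Constant rotations of those columns remain free. We have

$$G:=U^T\dot AV=\begin{pmatrix}\dot x&\mathbf b^T\\ \mathbf c&\dot B\end{pmatrix},\qquad \mathbf b=x\mathbf q-B^T\mathbf p,\quad \mathbf c=x\mathbf p-B\mathbf q.$$

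In these frames, the lower left blocks of the two conserved matrices are

$$x\mathbf c-B\mathbf b\qquad\text{and}\qquad B^T\mathbf c-x\mathbf b.\tag{9}$$

By (8), the linear map from $(\mathbf b,\mathbf c)$ to (9) has an inverse of norm $O(1/R)$. Thus $\mathbf b,\mathbf c=O(R^{-1})$, and in the same way $\mathbf p,\mathbf q=O(R^{-2})$.

The diagonal blocks of $\dot G=U^T\ddot AV-(U^T\dot U)G+G(V^T\dot V)$ now give

$$\ddot x=\lambda/x+O(R^{-3}),\qquad \ddot B=\lambda B^{-T}+O(R^{-3}).\tag{10}$$

As in [RSS], split $B$ into its conformal and anticonformal parts:

$$z=B_{11}+B_{22}+i(B_{21}-B_{12}),\qquad w=B_{11}-B_{22}+i(B_{21}+B_{12}).$$

Then $|z|=\sigma_2+\sigma_3$ and $|w|=\sigma_2-\sigma_3$. With $E=1-\dot x^2$,

$$|z|^2-|w|^2=4/x,\qquad \tfrac12(|\dot z|^2+|\dot w|^2)+|\mathbf b|^2+|\mathbf c|^2=E,\tag{11}$$

$$\ddot w=-\lambda xw+O(R^{-3}).\tag{12}$$

Put $j_z=\operatorname{Im}\bar z\dot z$ and $j_w=\operatorname{Im}\bar w\dot w$. The lower right blocks of the conserved matrices give

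$$(U^TJ)_1=\tfrac12(j_z+j_w),\qquad (V^TK)_1=\tfrac12(j_z-j_w).\tag{13}$$

When $E\asymp1$, define

$$Q=\frac xE,\qquad W=\frac{\sqrt x}{2}\,w,\qquad P=\frac{\dot w}{\sqrt{2E}}.$$

We have $|z|^2=4(1+|W|^2)/x$ and $\operatorname{Re}\bar z\dot z=\operatorname{Re}\bar w\dot w-2\dot x/x^2$. Substituting $|z|^2|\dot z|^2=(\operatorname{Re}\bar z\dot z)^2+j_z^2$ in (11) gives the first of the identities

$$|P|^2+\frac{(\operatorname{Re}\bar WP)^2+j_z^2Q/8}{1+|W|^2}=1+O(R^{-3/2}),\qquad \operatorname{Im}\bar WP=j_w\sqrt{Q/8}.\tag{14}$$

The second follows from the definitions.

Finally, suppose that $|W|\le\frac12$. Since $\operatorname{tr}B^{-1}\dot B=-\dot x/x$,

$$\operatorname{tr}\big((A^{-1}\dot A)^2\big)=\frac{2\dot x^2}{x^2}+\frac{2\mathbf b^TB^{-1}\mathbf c}{x}-2x\det\dot B=-xE(1-2|P|^2)+O(R^{-1}).$$

Also $|A^{-1}|^2=2x(1+2|W|^2)+x^{-2}$. Hence

$$\lambda=-\tfrac12Ea+O(R^{-2}),\qquad a:=\frac{1-2|P|^2}{1+2|W|^2}.\tag{15}$$

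## 5. From a pancake to a needle

Fix $L\ge1$ and $0<\delta\le1/100$. Call a geodesic *admissible*, with parameters $R,\alpha,\beta,u,v,\zeta$ and a sign $\pm$, if

$$A(0)=\operatorname{diag}\big(\alpha,\beta,(\alpha\beta)^{-1}\big),\qquad |\dot A(0)-\operatorname{diag}(u,-v,0)|\le L/R,$$

$$u^2+v^2=1,\qquad u,v\ge1/L,\qquad \alpha,\beta\ge R/L,\qquad u\beta+v\alpha=v^3R,$$

$$J_1+K_1=j_0:=\pm\sqrt{8h/R},\qquad J_1-K_1=\kappa\sqrt{8/R},\qquad |J_2|,|K_2|\le LR^{-1/2}.$$

Here $h,\kappa$ are real, $\zeta=h-1+i\kappa$ and $|\zeta|\le\delta$. Put $g(s)=s-s^3/3$.

**Proposition 6.** For large $R$, every admissible geodesic has a time $T\asymp R$ such that $\sigma_1\asymp R$ on $[0,T]$ and $\sigma_2(T)=O(R^{-1/2})$. At time $T$ there are frames in which $(U^TJ)_2=(V^TK)_2=0$, while $(U^TJ)_3$ and $(V^TK)_3$ have the signs of $J_3$ and $K_3$. There are also $\Theta\in\mathbb R$ and $\nu\in\mathbb C$, with $|\nu|=\frac12$, such that the following hold at time $T$.

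(i) $Q=R(1+o(1))$, $\ j_z=j_0(1+o(1))$, and $\Theta=\pm\sqrt{2h}\,R^{3/2}g(u)(1+o(1))$.

(ii) $|W-P|<\frac34$. If also $|W+P|<\frac34$, then $\dot x=0$ and $\Theta$ is an argument of $z$.

(iii) If $|\zeta|=\delta$, then $|W|=\frac12$, $\operatorname{Re}\bar WP>0$, $|W+P|>\frac34$ and $W/\nu\ne-\zeta/\delta$. In this case the geodesic scatters forward.

(iv) $W,P,Q,\Theta,\nu$ depend continuously on the initial data and the parameters.

*Proof.* **Step 1: free flight.** Define $T_0\asymp R$ by $\beta-vT_0=R^{1/2}$. Since $\beta\le LR$, we have $\alpha+ut\ge(\beta-vt)/L^2$ on $[0,T_0]$. As long as $\sigma_2\ge(\beta-vt)/(2L^2)$, Lemma 4(d) gives $\int|\ddot A|\,dt=O(1/R)$, so

$$\dot A=\operatorname{diag}(u,-v,0)+O(1/R),\qquad A=\operatorname{diag}(\alpha+ut,\beta-vt,0)+O(1).$$

This improves the assumed bound on $\sigma_2$, so both formulas hold on $[0,T_0]$.

At $T_0$ the top singular value is separated from the others by a gap $\asymp R$. We can therefore start the frames of §4 with $U,V=I+O(1/R)$. At this time

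$$x=v^2R+O(R^{1/2}),\quad \dot x=u+o(1),\quad z,w=R^{1/2}+O(1),\quad \dot w=-v+o(1).$$

**Step 2: two inequalities.** Suppose that (8), $E\asymp1$ and $|Q/R-1|\le1/100$ hold from $T_0$ up to a time $t\le T_0+9R$. Since $\mathbf p,\mathbf q=O(R^{-2})$, we still have $U,V=I+O(1/R)$. By (13),

$$j_z=j_0+O(1/R),\qquad j_w=\kappa\sqrt{8/R}+O(1/R).\tag{16}$$

Thus $0.98\le j_z^2Q/8\le1.03$ and $|\operatorname{Im}\bar WP|\le0.02$.

Let $P_r=\operatorname{Re}(\bar WP)/|W|$. If $|W|\le\frac12$, then (14) gives $|P|^2\le1-0.8\cdot0.98+o(1)$. If $|W|\ge\frac12$, it gives $2P_r^2\ge1-0.8\cdot1.03-4(0.02)^2-o(1)$. Hence

$$|W|\le\tfrac12\ \Rightarrow\ |P|<\tfrac12\text{ and }a\ge\tfrac13,\qquad\quad |W|\ge\tfrac12\ \Rightarrow\ |P_r|>\tfrac14.\tag{17}$$

Moreover,

$$\frac{d|w|}{dt}=\sqrt{2E}\,P_r,\qquad \frac{d|W|}{dt}=\sqrt{Ex/2}\,P_r+O(|W|/R).$$

So the level $|W|=\frac12$ is always crossed transversally, in the direction given by the sign of $P_r$.

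**Step 3: approach.** On $[T_0,T_0+R^{2/3}]$, unit speed gives $x=v^2R+O(R^{2/3})$ and $\sigma_2=O(R^{2/3})$. By (10) and Lemma 4(a), $\ddot x=O(1/R)$. Thus $\dot x=u+o(1)$ and $Q=R(1+o(1))$, and Step 2 applies on this whole interval.

Initially $P_r<0$. By (17), $|w|$ decreases at a rate bounded below until $|W|=\frac12$. This happens at a time $T_1=T_0+O(R^{1/2})$.

**Step 4: the needle.** Continue from $T_1$ as long as

$$|W|\le\tfrac12,\qquad \dot x\ge0,\qquad |Q/R-1|\le1/100,\qquad t\le T_1+8R,$$

and call the final time $T$. On $[T_1,T]$ we have $v^2R/2\le x\le Q$, $E=x/Q\asymp1$ and $\sigma_2\le|z|=O(R^{-1/2})$. So the coordinates remain valid and Step 2 applies. By (10), (15) and (17),

$$\ddot x=-\frac a{2Q}+O(R^{-3})\le-\frac1{7R}.\tag{18}$$

Hence $T-T_1\le7R$.

Let $m=\langle B,\dot B\rangle=O(R^{-1/2})$. By (10) and (11), $\dot m=E+2\lambda+O(R^{-2})$. Also

$$\frac d{dt}\frac Ex=-\frac{\dot x}{x^2}(E+2\lambda)+O(R^{-4}).$$

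Therefore

$$\frac d{dt}\Big(\frac1Q+\frac{m\dot x}{x^2}\Big)=m\,\frac d{dt}\frac{\dot x}{x^2}+O(R^{-4})=O(R^{-7/2}).$$

So $1/Q$ changes by $O(R^{-5/2})$, and $Q=R(1+o(1))$ on $[T_1,T]$.

The last two constraints are thus never reached, and $T$ is the first time after $T_1$ at which $|W|=\frac12$ or $\dot x=0$. Both events are transversal, by Step 2 and (18). Hence $T_1$ and $T$ depend continuously on the data.

Now $|J_3|$ and $|K_3|$ are bounded below, because $J,K\neq0$. Constant rotations of the frames about their first axes, through angles $O(R^{-1/2})$, therefore achieve $(U^TJ)_2=(V^TK)_2=0$ at time $T$. They multiply $(z,\dot z)$ and $(w,\dot w)$ by unit constants close to $1$, and leave $Q,j_z,j_w$ unchanged.

Use these frames from now on. Let $\theta(t)$ be the continuous argument of $z$ with $\theta(T_0)=o(1)$, and define

$$\nu=W(T_1),\qquad \Theta=\theta(T)+\tfrac12j_0R^2g(\dot x(T)).$$

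Then (iv) holds.

**Step 5: proof of (i) and (ii).** On $[T_1,T]$, formulas (12), (15) and (17) give a constant $c>0$ with

$$\frac d{dt}\operatorname{Re}\bar w\dot w\ge c\,(|W|^2+|P|^2)-O(R^{-7/2}).\tag{19}$$

Since $\operatorname{Re}\bar w\dot w=\sqrt{8/Q}\,\operatorname{Re}\bar WP=O(R^{-1/2})$, we obtain

$$\int_{T_1}^T(|W|^2+|P|^2)\,dt=O(R^{-1/2}).\tag{20}$$

We have

$$\dot\theta=\frac{j_zx}{4(1+|W|^2)}=O(R^{1/2}),$$

so $\theta(T_1)=O(R)$. On $[T_1,T]$, (18) gives $\frac d{dt}g(\dot x)=-xa/(2Q^2)+O(R^{-3})$. Thus

$$\frac d{dt}\Big(\theta+\tfrac12j_0R^2g(\dot x)\Big)=R^{1/2}\big(O(|W|^2+|P|^2)+o(1)\big).$$

By (20), $\Theta=\frac12j_0R^2g(u)+o(R^{3/2})$. With (16) and Step 4, this proves (i).

If $|W(T)|=\frac12$, then $P_r(T)>\frac14$, so $\operatorname{Re}\bar WP>0$ and $|W+P|>\frac34$.

Otherwise $\dot x(T)=0$, and $T-T_1\asymp R$ because $\ddot x=O(1/R)$. By (20), there is a time in $[T_1,T]$ at which $|W|^2+|P|^2=O(R^{-3/2})$. Integrating (19) from that time gives $\operatorname{Re}\bar WP\ge-o(1)$ at $T$.

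In both cases $|W-P|^2\le\frac12+o(1)<\frac9{16}$. This proves (ii).

**Step 6: the exit direction.** Let $|\zeta|=\delta$. We claim that, for large $R$,

$$T\le T_1+1,\qquad |W(T)|=\tfrac12,\qquad W(T)/\nu\neq-\zeta/\delta.\tag{21}$$

Use the time $\tau$ defined by $d\tau=\sqrt{Ex/2}\,dt$ and $\tau(T_1)=0$. By (12) and (15), up to uniformly $o(1)$ errors on $[T_1,T]$,

$$W'=P,\qquad P'=aW.\tag{22}$$

Direct differentiation shows that (22) conserves $\operatorname{Im}\bar WP$ and

$$H=(1+|W|^2)(1-|P|^2)-(\operatorname{Re}\bar WP)^2.$$

Suppose (21) fails along a sequence with $R\to\infty$. Pass to a subsequence along which $\zeta$ and $(W,P)(T_1)$ converge. Consider the exact solution of (22) with the limiting data. It has $|W(0)|=\frac12$ and $P_r(0)<0$. By (14) and (16), it has $H=h$ and $\operatorname{Im}\bar WP=\kappa$, where $(h,\kappa)\ne(1,0)$. It therefore stays away from $(W,P)=(0,0)$.

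While $|W|\le\frac12$, the relation $H=h$ gives $|P|<\frac12$ and $a\ge\frac13$. So $(|W|^2)''=2|P|^2+2a|W|^2$ is bounded below by a positive constant. The solution returns transversally to $|W|=\frac12$ at a first time $\tau_*<\infty$. Put $\omega=W(\tau_*)/W(0)$.

* If $\kappa\ne0$, then $Y=\operatorname{Im}(W/W(0))$ solves $Y''=aY$ with $Y(0)=0$ and $Y'(0)=4\kappa$. Since $a>0$, $\operatorname{Im}\omega$ has the sign of $\kappa$.
* If $\kappa=0$ and $h>1$, then $W/W(0)$ is real. It cannot vanish, because $H\le1$ when $W=0$. So $\omega=1$.
* If $\kappa=0$ and $h<1$, then $P/W(0)$ is real. It cannot vanish, because $H\ge1$ when $P=0$. So $\omega=-1$.

In every case $\omega\ne-\zeta/\delta$.

By Gronwall's inequality, the actual solutions converge to this one, so $\tau(T)\le\tau_*+o(1)$. Then $T-T_1=O(R^{-1/2})$ and $\dot x(T)=u+o(1)\ne0$. Hence $|W(T)|=\frac12$ and $P_r(T)>\frac14$. This forces $\tau(T)\to\tau_*$ and $W(T)/\nu\to\omega$, a contradiction. So (21) holds.

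**Step 7: escape.** Still assume $|\zeta|=\delta$. By (21), the exit occurs within the interval of Step 3. By Step 2, $|W|\ge\frac12$ and $P_r>\frac14$ then persist until $T_0+R^{2/3}$.

At that time $\sigma_1\asymp R$ and $\sigma_2=\frac12(|z|+|w|)\asymp R^{2/3}$. Using the first identity in (11), we also have $\dot\sigma_1,\dot\sigma_2\ge c>0$. By (2) and (4), in singular vector frames $\dot A=\operatorname{diag}(\dot\sigma_1,\dot\sigma_2,0)+o(1)$. Lemma 5 therefore applies, and (iii) is proved. ∎

## 6. Proof of Theorem 2

Choose $0<\eta\le1$ with $e^{3\eta}\le1+\varepsilon$. We will take $\delta\le\min(\eta,1/100)$ small and then $R_*$ large.

First let $\mathcal I$ be a finite interval or, for a periodic sequence, a finite cyclic group. To each $k\in\mathcal I$ attach unknowns $\zeta_k^\pm\in\mathbb C$ and $s_k,d_k\in\mathbb R$ with

$$|\zeta_k^+|\le\delta,\qquad |\zeta_k^-|\le\delta,\qquad |s_k|\le\eta,\qquad |d_k|\le\delta.$$

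Write $\zeta_k^\pm=h_k^\pm-1+i\kappa_k^\pm$ and $R_k^\pm=R_ke^{s_k\pm d_k}$. The sign $+$ refers to arrival at needle $k$, and $-$ to departure from it. Let $\mathcal Y$ be the product of all these discs and intervals.

Beyond each end of $\mathcal I$, add one auxiliary index. Give it the same $R_k$ as its neighbour and the frozen values $s_k=d_k=0$, $\zeta_k^\pm=\delta$.

### The pieces

For consecutive indices $k,k+1$, define $u,v,\alpha,\beta>0$ by

$$u^2+v^2=1,\qquad u^3R_k^-=v^3R_{k+1}^+=u\beta+v\alpha,\qquad \alpha=2\beta.$$

Define vectors $J,K$ of the prescribed lengths by $J_3,K_3>0$ and

$$J_1+K_1=\sqrt{8h_{k+1}^+/R_{k+1}^+},\qquad J_1-K_1=\kappa_{k+1}^+\sqrt{8/R_{k+1}^+},$$

$$J_2+K_2=\sqrt{8h_k^-/R_k^-},\qquad K_2-J_2=\kappa_k^-\sqrt{8/R_k^-}.$$

Let $A_k(0)=\operatorname{diag}(\alpha,\beta,(\alpha\beta)^{-1})$. The off-diagonal entries of $\dot A_k(0)$ are determined from $J,K$ by (3), and they are $O(1/R_k)$ by (4). Take its diagonal to be the positive multiple of

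$$\Big(u,\,-v,\,\frac{v/\beta-u/\alpha}{\alpha\beta}\Big)$$

that gives unit speed. The multiplier is $1+O(R_k^{-2})$. This velocity is tangent to $\mathrm{SL}(3,\mathbb R)$, so it defines a geodesic $A_k$ depending continuously on the unknowns.

For an $L$ depending only on $\Lambda,|J|,|K|$, the geodesic $A_k$ is admissible with parameters $R_{k+1}^+,\alpha,\beta,u,v,\zeta_{k+1}^+$ and sign $+$. Denote the outputs of Proposition 6 by $T_{k+1}^+,W_{k+1}^+$, and so on.

Let $\Pi$ be the rotation with $\Pi e_1=e_2$ and $\Pi e_2=-e_1$. The geodesic $\Pi^TA_k(-t)\Pi$ has momenta $(-J_2,J_1,-J_3)$ and $(-K_2,K_1,-K_3)$. It is admissible with parameters $R_k^-,\beta,\alpha,v,u,\zeta_k^-$ and sign $-$. Denote its outputs by $T_k^-,W_k^-$, and so on.

Define

$$\Phi(R,R')=\sqrt2\,R^{3/2}\,g\Big(\big(1+(R'/R)^{2/3}\big)^{-1/2}\Big).$$

This function is homogeneous of degree $3/2$ and decreasing in $R'$. Proposition 6(i) reads

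$$\Theta_k^\pm=\pm\sqrt{h_k^\pm}\;\Phi(R_k^\pm,R_{k\mp1}^\mp)\,(1+o(1)).\tag{23}$$

Fix the integers

$$N_k=\Big\lfloor\frac{\Phi(R_k,R_{k-1})+\Phi(R_k,R_{k+1})}{2\pi}\Big\rfloor.$$

### The matching equations

Define a continuous map $\mathcal F$ on $\mathcal Y$ with the following components for each $k\in\mathcal I$. We omit the subscript $k$.

$$\mathcal F^1=\frac{(W^++P^+)-(W^--P^-)}{\nu^+},\qquad \mathcal F^2=\frac{(W^-+P^-)-(W^+-P^+)}{\nu^-},$$

$$\mathcal F^3=\frac{\Theta^+-\Theta^-}{2\pi N}-1,\qquad \mathcal F^4=\log\frac{Q^+}{Q^-}.$$

We show that $\mathcal F$ has a zero by examining each face of $\mathcal Y$.

*The faces $|\zeta_k^\pm|=\delta$.* Deform $\mathcal F^1$ linearly to $(W^++P^+)/\nu^+$, then to $W^+/\nu^+$, and then to $\zeta^+/\delta$. None of these homotopies vanishes when $|\zeta^+|=\delta$. By Proposition 6(ii) and (iii), the respective reasons are:

* $|W^++P^+|>\frac34>|W^--P^-|$;
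* $\operatorname{Re}\overline{W^+}P^+>0$;
* the unit numbers $W^+/\nu^+$ and $\zeta^+/\delta$ are not antipodal.

In the same way, deform $\mathcal F^2$ to $\zeta^-/\delta$.

*The faces $s_k=\pm\eta$.* If $s_k=\eta$, then homogeneity and monotonicity give

$$\Phi(R_ke^{\eta},R_{k\pm1}e^{s_{k\pm1}})\ge e^{3\eta/2}\,\Phi(R_k,R_{k\pm1}).$$

By (23), $\mathcal F^3+1\ge e^{3\eta/2}(1-C\delta-o(1))$, with $C$ independent of $\delta$. Similarly, $\mathcal F^3+1\le e^{-3\eta/2}(1+C\delta+o(1))$ if $s_k=-\eta$. For small $\delta$ and large $R_*$, $\mathcal F^3$ therefore has the sign of $s_k$ on these faces. Deform it linearly to $s_k$.

*The faces $d_k=\pm\delta$.* Here $\mathcal F^4=2d_k+o(1)$ has the sign of $d_k$. Deform it linearly to $d_k$.

Every point of $\partial\mathcal Y$ lies on one of these faces, so the combined homotopy has no zero on $\partial\mathcal Y$. It ends at a positive diagonal linear map. Hence $\mathcal F$ has Brouwer degree one and has a zero. The choices of $\delta$ and $R_*$ do not depend on $\mathcal I$ or on the sequence.

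For an infinite interval $\mathcal I$, exhaust it by finite intervals and take a diagonal subsequence of the zeros. Each equation is continuous and involves only three adjacent indices, so the limit solves all the equations.

### A zero gives one geodesic

At a zero, $W_k^+=W_k^-$ and $P_k^+=-P_k^-$. Thus

$$|W_k^\pm+P_k^\pm|=|W_k^\mp-P_k^\mp|<\tfrac34.$$

By Proposition 6(ii), both pieces end with $\dot x=0$, and $\Theta_k^\pm$ are arguments of the respective values of $z$.

Compare $A_{k-1}$ at time $T_k^+$ with $\Pi^TA_k\Pi$ at time $-T_k^-$, each in its normalized frames and with time running forward. Both states have $\dot x=0$ and $E=1$. They have the same $x$, since $\mathcal F^4=0$. They therefore have the same $w$, $\dot w$, $j_w$, $|z|$ and $\operatorname{Re}\bar z\dot z$. Since $\mathcal F^3=0$, they have the same $z$, and hence the same $B$.

It remains to compare their values $j,j'$ of $j_z$. Both are positive and $\asymp R_k^{-1/2}$. In both states $U^TJ$ and $V^TK$ have the prescribed lengths, first components (13), zero second components and positive third components. So these vectors differ between the two states by $O(|j-j'|)$.

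By (9), the two values of $|\mathbf b|^2+|\mathbf c|^2$ then differ by $O(R_k^{-2}|j-j'|)$. Subtracting the two energy identities (11) gives

$$\frac{j+j'}{2|z|^2}\,|j-j'|\le CR_k^{-2}\,|j-j'|.$$

The coefficient on the left is $\asymp R_k^{1/2}$, so $j=j'$. Hence $\dot z$, $\mathbf b$ and $\mathbf c$ also agree, and the two states coincide in their frames.

By uniqueness for (1), all the $A_k$ are one geodesic $A$, up to time translations and left and right rotations. A final rotation gives it the prescribed $J$ and $K$. Let $t_k$ be the matching times, so that $t_{k+1}-t_k=T_k^-+T_{k+1}^+$.

Parts 1 and 2 follow from Proposition 6, from $\sigma_1(t_k)=Q_k^+$, and from $\sigma_2(A_k(0))=\beta\asymp R_k$. Part 3 follows from Proposition 6(iii), because $|\zeta|=\delta$ at the auxiliary indices. In the cyclic case the pieces repeat, which gives part 4. ∎

## 7. Proof of Corollary 3

Apply Theorem 2 with $\Lambda=2$ and $\varepsilon=\frac12$, and normalize $t_0=0$.

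**Part 2.** We may assume $\varphi(1)=1$. Put $\tau_0=1$, $\tau_{k+1}=\tau_k+\varphi(\tau_k)$ and $R_k=R_*\varphi(\tau_k)$. Then $1\le R_{k+1}/R_k\le\tau_{k+1}/\tau_k\le2$. For $k\ge1$ and $t\in[t_k,t_{k+1}]$, Theorem 2(2) gives $t\asymp\tau_k$. Hence $\sigma_1(t)\asymp\varphi(\tau_k)\asymp\varphi(t)$.

**Part 4.** Take $R_k=2^kR_*$. Then $\sigma_1\asymp t$, while $\sigma_2/t$ has lower limit zero and positive upper limit. So $A/t$ does not converge.

**Part 3.** Call the list $0,1,\dots,m,m-1,\dots,1$ a *tower of height $m$*. Put $R_k=2^{n_k}R_*$, where $(n_k)_{k\ge0}$ consists of towers of heights $1,2,3,\dots$ in succession. At the foot of each tower $\sigma_1\le2R_*$. At the top of the $m$-th tower $\sigma_1\asymp2^m\asymp t$.

All these sequences start at $R_0=R_*$. Any of them can be used for $k\ge0$ and any other, reflected, for $k\le0$. Ending the index interval at $0$ gives scattering on that side. This proves the independence of past and future.

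**Part 1.** Constant sequences of arbitrarily large size give infinitely many noncongruent geodesics that are periodic up to rotations.

For the entropy, put $f=\log_2(\sigma_1/R_*)$. When $R_k=2^{n_k}R_*$, Theorem 2 gives $|f-n_k|\le D$ on $[t_k,t_{k+1}]$, with $D$ independent of the sequence. Fix an integer $m>6(D+1)$. Use all bi-infinite concatenations of towers of heights $m$ and $2m$, with a tower starting at $k=0$. The resulting geodesics are uniformly bounded, so the closure of their orbits is a compact invariant set. Each tower lasts at most a fixed time $C'$.

The heights can be read from any function $\tilde f$ with $|\tilde f-f|\le1$. Indeed, each tower produces exactly one excursion that begins when $\tilde f$ exceeds $2m/3$ and ends when it next falls below $m/3$. The supremum of $\tilde f$ on that excursion is within $D+1$ of the height.

Thus, if two sequences differ among their first $N$ towers, their functions $f$ differ by more than $1$ at some time in $[0,C'N]$. Since $f$ is uniformly continuous on the compact invariant set, we obtain $2^N$ orbits that are separated by a fixed distance during $[0,C'N]$. The topological entropy is at least $(\log2)/C'>0$. ∎

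## References

[A] V. M. Alekseev, *Final motions in the three-body problem and symbolic dynamics*, Russian Math. Surveys 36 (1981).

[BKM] A. V. Borisov, A. A. Kilin and I. S. Mamaev, *The Hamiltonian dynamics of self-gravitating liquid and gas ellipsoids*, Regul. Chaotic Dyn. 14 (2009), 179–217.

[HK] Y. Huang and A. Karakhanyan, *On explicit geometric solutions of some inviscid flows with free boundary*, arXiv:2311.13756.

[Kr] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[RSS] J. Roberts, S. Shkoller and T. C. Sideris, *Affine motion of 2d incompressible fluids surrounded by vacuum and flows in* $\mathrm{SL}(2,\mathbb R)$, Comm. Math. Phys. 375 (2020); arXiv:1811.07781.

[RSW] A. Rosevear, S. Sottile and W. W. Y. Wong, *Geodesic motion on* $\mathsf{SL}(n)$ *with the Hilbert–Schmidt metric*, arXiv:2101.09266.

[S] T. C. Sideris, *Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum*, Arch. Ration. Mech. Anal. 225 (2017); arXiv:1512.03288.

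[ZG] P. Zgliczyński and M. Gidea, *Covering relations for multidimensional dynamical systems*, J. Differential Equations 202 (2004), 32–58.

[Z] S. L. Ziglin, *On the absence of an additional meromorphic first integral in the Riemann problem on the motion of a homogeneous liquid ellipsoid*, Regul. Chaotic Dyn. 15 (2010), 630–633.
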